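\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}

\theoremstyle{definition}
\newtheorem{prob}[thr]{Problem}

\numberwithin{equation}{section}

\def\M{{\mathcal M}}
\def\F{{\mathcal F}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Column subset selection is NP-complete: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \textit{column subset selection} problem asks for $k$ columns of a given matrix whose span approximates the whole matrix best in the Frobenius norm. We give a short proof of Shitov's theorem that this problem is NP-complete. The proof needs a single trace computation, and it works for zero-one matrices with at most three ones per column. The same matrices give NP-hardness for the spectral norm.
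\end{abstract}

\maketitle

\section{Introduction}

We write $\|X\|=\sqrt{\tr(XX^\top)}$ for the \textit{Frobenius norm} of a real matrix or vector $X$, and $\one$ for the column of all ones. Given $M\in\mathbb{R}^{r\times c}$ and a positive integer $k\leqslant c$, the column subset selection problem (CSSP) concerns the quantity
$$\delta_k(M)=\min_{S,A}\|M-SA\|,$$
in which $S$ consists of $k$ columns of $M$ and $A$ is any real $k\times c$ matrix. Let $Q_S$ be the orthogonal projector onto the orthogonal complement of the column space of $S$. The distance from a vector $x$ to this column space is $\|Q_Sx\|$, so
\begin{equation}\label{eqproj}
\delta_k(M)=\min_S\|Q_SM\|.
\end{equation}

Boutsidis, Mahoney, and Drineas~(\cite{BMD}) recorded the question of whether CSSP is NP-hard. \c{C}ivril~(\cite{Civ}) derived hardness from the Unique Games conjecture, and Shitov~(\cite{Shi}) gave an unconditional proof. Shitov encodes graph three-coloring in a matrix with nonzero entries $1,t,t^2,t^3,t^5$, where $t$ is small. He rules out unwanted selections by diagonal dominance, computes $Q_S$ explicitly for the remaining ones, and estimates the squared error to order $t^{10}$. Another approach is implicit in an earlier hardness result of Mahalanabis and \v{S}tefankovi\v{c}~(\cite[Theorem~5]{MS}) on selecting variables in a Gaussian free field. They express the error through the inverse of a submatrix of a graph Laplacian and apply the inequality of arithmetic and harmonic means to its eigenvalues. To pass from their setting to CSSP, one must also factor the covariance matrix as $M^\top M$ with rational $M$.

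The reduction below needs no small parameter, matrix inverse, or eigenvalue estimate, and one formula handles all selections at once. It has two known ingredients. The first is Natarajan's reduction~(\cite{Nat}) from exact cover to the problem of expressing $\one$ through few columns of a matrix; exact cover is also used for other column selection criteria in~\cite{CMI, IS}. The second is the formula for the Gram matrix of a block design, familiar from Bose's proof of Fisher's inequality~(\cite{Bose}). Our contribution is to connect them: once a set system is padded to a design, approximating \textit{all} columns of its incidence matrix comes down to approximating the \textit{single} vector $\one$.

\section{The result}

We work in the Turing model with the same decision problem as~\cite{Shi}.

\begin{prob}\label{probcss} (COLUMN SUBSET SELECTION.)

\noindent Given: A rational $r\times c$ matrix $M$, a positive integer $k\leqslant c$, and a rational $\tau>0$.

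\noindent Question: Does $\delta_k(M)^2\leqslant\tau$ hold?
\end{prob}

\begin{thr}\label{thrmain}
Problem~\ref{probcss} is NP-complete. It remains so when $\tau$ is an integer and $M$ is a zero-one matrix with at most three ones in each column.
\end{thr}

Membership in NP is routine, with $S$ as the certificate. If $B$ consists of a maximal independent set of columns of $S$, then $Q_S=I-B(B^\top B)^{-1}B^\top$ (and $Q_S=I$ if $S=0$). Gaussian elimination over $\mathbb{Q}$ takes polynomial time~(\cite{Edm}), and hence so does the test $\|Q_SM\|^2\leqslant\tau$.

For hardness, we start from \textit{exact cover by three-sets}, which is NP-complete~(\cite[problem SP2]{GJ}). Its input is a set $V$ of size $n=3k\geqslant3$ and a family $\F$ of distinct three-element subsets of $V$. The question is whether $\F$ contains an \textit{exact cover}, that is, $k$ sets that partition $V$.

\section{The reduction}

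We form a list of subsets of $V$, with repetitions, in three steps.

\smallskip

\noindent (1) Write down the members of $\F$.

\noindent (2) For each two-element set $\{u,v\}\subset V$, append copies of $\{u,v\}$ until exactly $n$ sets in the list contain both $u$ and $v$.

\noindent (3) For each $v\in V$, append copies of $\{v\}$ until exactly $n^2+n$ sets in the list contain~$v$.

\smallskip

Step (2) is possible because a pair lies in at most $n-2$ members of $\F$, and its copies contain no other pair. After this step, every listed set containing $v$ contains one of the $n-1$ pairs $\{u,v\}$, so there are at most $n(n-1)$ such sets. Thus step (3) is possible too, and it does not change the counts for pairs.

Let $\M=\M(\F)$ be the matrix whose rows are indexed by $V$ and whose columns are the zero-one indicator vectors of the listed sets. Each row has $n^2+n$ ones, and any two distinct rows have $n$ ones in common. In other words,
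\begin{equation}\label{eqgram}
\M\M^\top=n^2I+n\,\one\one^\top.
\end{equation}
The number of columns lies between $n^2+n$ and $n(n^2+n)$, so it exceeds $k$, and $\M$ is constructed in polynomial time.

As an example, if $n=3$ and $\F=\{V\}$, then $\M$ is obtained from
$$
\left(\begin{array}{c|ccc|ccc}
1&1&1&0&1&0&0\\
1&1&0&1&0&1&0\\
1&0&1&1&0&0&1
\end{array}\right)
$$
by taking the columns of the three blocks once, twice, and seven times, respectively. Theorem~\ref{thrmain} is a consequence of the following statement.

\begin{thr}\label{thrred}
The family $\F$ contains an exact cover if and only if
$$\delta_k(\M)^2\leqslant n^2(n-k).$$
\end{thr}

\section{The proof}

We first compute the error of an arbitrary selection.

\begin{lem}\label{lemerr}
Let $S$ consist of $k$ columns of $\M$, and put $Q=Q_S$. Then
\begin{equation}\label{eqerr}
\|Q\M\|^2=n^2(n-\rank S)+n\|Q\one\|^2.
\end{equation}
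\end{lem}

\begin{proof}
Since $QQ^\top=Q$, the identity~\eqref{eqgram} gives
\begin{equation}\label{eqres}
(Q\M)(Q\M)^\top=n^2Q+n\,(Q\one)(Q\one)^\top.
\end{equation}
Take traces, using $\tr Q=\rank Q=n-\rank S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrred}]
Suppose $\F$ contains an exact cover, and let $S$ consist of the corresponding $k$ columns. They have disjoint nonempty supports and add up to $\one$. Hence $\rank S=k$ and $Q_S\one=0$, and~\eqref{eqproj} and~\eqref{eqerr} give $\delta_k(\M)^2\leqslant n^2(n-k)$.

Conversely, suppose $\|Q_S\M\|^2\leqslant n^2(n-k)$ for some selection $S$ of $k$ columns. As $\rank S\leqslant k$, the formula~\eqref{eqerr} forces $Q_S\one=0$. So $\one$ lies in the column space of $S$, and $S$ has no zero row. The $k$ selected sets therefore cover all $3k$ elements of $V$. Each has at most three elements, so they are pairwise disjoint triples. The only triples in the list are the members of $\F$, and we have found an exact cover.
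\end{proof}

Theorem~\ref{thrmain} is now proved. We close with a remark on the spectral norm $\|\cdot\|_2$, for which hardness is predicted without proof in~\cite{Shi} and no hardness result is listed in the summary table of~\cite{IS}. For a fixed $S$ and $Q=Q_S$, the least spectral error is $\|Q\M\|_2$, because $Q\M$ has the form $\M-SA$, and $Q(\M-SA)=Q\M$ for every $A$. Since $Q\neq0$ and $Q\one$ lies in the range of $Q$, the largest eigenvalue of the matrix~\eqref{eqres} is
$$\|Q\M\|_2^2=n^2+n\|Q\one\|^2.$$
Thus some selection has spectral error at most $n$ if and only if some selection has $Q\one=0$. As we saw above, this happens exactly when $\F$ contains an exact cover, so CSSP is NP-hard in the spectral norm as well.

\end{document}
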